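# On Equivariant Embeddings into Toric Prevarieties

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which schemes of finite type with an action of an affine algebraic group $G$ embed equivariantly into a toric prevariety, into a toric prevariety of affine intersection, or into a toric variety. The scheme need not be normal, and neither the scheme nor the group need be reduced. For connected $G$, an ambient space of affine intersection exists if and only if any two points lie in an invariant open set carrying an ample family of linearized line bundles.

## Introduction

Włodarczyk proved in [13] that every normal variety is a closed subvariety of a toric prevariety. Hausen [7] made this equivariant for $\mathbb{C}^*$-actions. For a $\mathbb{Q}$-factorial variety, he obtained an ambient space that is simplicial and of *affine intersection*, which means that its diagonal morphism is affine. He asked whether larger groups can be treated. He also asked for necessary and sufficient conditions for equivariant embeddability into toric varieties and into toric prevarieties of affine intersection. In this article we give such conditions, without any assumption on the singularities.

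Let $K$ be a field and $G$ an affine group scheme of finite type over $K$, with unit component $G^0$. We call a $G$-scheme $U$ of finite type *$G$-divisorial* if it is covered by affine sets of the form $U_f=\{f\neq0\}$, where the $f$ are global sections of $G$-linearized line bundles on $U$. If a single line bundle suffices, then $U$ is called *$G$-quasiprojective*. Our result is the following (see Theorem 7.1):

**Theorem.** *Let $G$ be connected or $K$ algebraically closed. A $G$-scheme $Y$ of finite type over $K$ admits an equivariant closed embedding into*

i) *a toric prevariety if and only if every point has a $G^0$-quasiprojective open neighbourhood,*

ii) *a toric prevariety of affine intersection if and only if any two points have a common $G^0$-divisorial open neighbourhood,*

iii) *a simplicial toric prevariety of affine intersection if and only if $Y$ is $G^0$-divisorial,*

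iv) *a toric variety if and only if any two points have a common $G^0$-quasiprojective open neighbourhood.*

*If $G$ is a split torus, then it can be made to act on the ambient space through the big torus.*

For normal varieties the group disappears from the conditions (see Corollary 7.2):

**Corollary.** *Over an algebraically closed field, every normal $G$-variety $Y$ embeds equivariantly into a toric prevariety. The latter can be chosen of affine intersection if and only if any two points of $Y$ have a common divisorial open neighbourhood.*

The closest earlier work is [8]. There, normal divisorial varieties with an action of a connected linear algebraic group are embedded equivariantly into smooth toric prevarieties of affine intersection. Statement iii) is in substance due to [8], compare also [3], and is included to complete the list.

Without divisoriality, ambient spaces of affine intersection need not exist, as Hausen and Schröer showed in [9]. To our knowledge, the criterion ii) is new even for normal varieties without a group action. We use it to show that embeddability can already fail for a threefold with only ordinary double points. For trivial $G$, the question treated in iv) is raised in [5].

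The systems of functions of [13] and [7] rely on Weil divisors, and the affine conoids of [8] rely on global line bundles. Neither is available in our situation. Instead, we encode an open cover of $Y$ in a quiver and attach an explicit toric prevariety to this quiver.

Section 1 contains the construction of these prevarieties, and Section 2 some preparations on group actions. In Section 3 we map a scheme into the prevariety of a quiver. Section 4 provides a glueing procedure for torus quotients, and the embeddings are constructed in Section 5. Section 6 prepares the proof that our conditions are necessary. The main result is proved in Section 7, and Section 8 gives examples.

## 1 The Toric Prevariety of a Quiver

Throughout, a *scheme* is a scheme of finite type over $K$, possibly non-separated, and a *point* is a closed point. We write $\overline K$ for an algebraic closure of $K$. A scheme has the *$A_m$-property* if any $m$ points have a common affine neighbourhood. For $m\ge2$ this implies separatedness.

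Following [1], a *system of fans* in a lattice $N$ is a finite family $(\Delta_{ij})_{i,j\in I}$ of fans with $\Delta_{ij}=\Delta_{ji}$ and $\Delta_{ij}\cap\Delta_{jk}\subset\Delta_{ik}$. Glueing the toric varieties of the $\Delta_{ii}$ along those of the $\Delta_{ij}$ gives a *toric prevariety* over $K$. Thus a toric prevariety contains a split torus $T$ as a dense open subset, and it is covered by normal affine toric varieties with big torus $T$. It is a *toric variety* if it is separated.

Let $Q$ be a finite quiver with vertex set $I$, arrow set $A$, and source and target maps $s,t\colon A\to I$. Loops are allowed. We assume that for any $i\ne j$ there is an arrow from $i$ to $j$. Let $M:=\mathbb Z^A$ with canonical basis $(e_a)$, and let $(v_a)$ be the dual basis of $N:=\operatorname{Hom}(M,\mathbb Z)$. Fix an integer $c>0$ and set
$$w_k:=\sum_{t(a)=k}v_a-c\sum_{s(a)=k}v_a,\qquad k\in I.$$

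A subquiver $P$ with vertex set $I_P\neq\emptyset$ and arrow set $A_P$ is *strongly connected* if each of its vertices can be reached from each other one by an oriented path in $P$. For such a $P$ let
$$\sigma_P:=\operatorname{cone}\bigl(v_a,\ w_k;\ a\notin A_P,\ k\notin I_P\bigr).$$
If $P$ consists of one vertex $i$ and no arrows, we write $\sigma_i$. Then
$$S_i:=\sigma_i^\vee\cap M=\{u\in\mathbb N^A;\ \langle u,w_k\rangle\ge0\text{ for all }k\ne i\}.$$
Note that $e_a\in S_{s(a)}$ for every arrow $a$.

For $i\in I_P$, an *equation of $P$ at $i$* is a vector $u\in\mathbb N^A$ with support $A_P$ such that $\langle u,w_k\rangle>0$ for all $k\in I_P\setminus\{i\}$.

**1.1 Lemma.** *Let $P$ be strongly connected and $i\in I_P$. Then $P$ has an equation at $i$. Every such equation $u$ lies in $S_i$ and satisfies $\sigma_P=\sigma_i\cap u^\perp$.*

**Proof.** For each $k\in I_P\setminus\{i\}$, let $a_k$ be the last arrow of a shortest path in $P$ from $i$ to $k$. Start with $u=\sum_{a\in A_P}e_a$. Run through these vertices $k$ in order of decreasing distance from $i$, and enlarge the coordinate $u_{a_k}$ until $\langle u,w_k\rangle>0$. The only other value $\langle u,w_l\rangle$ that changes is the one with $l=s(a_k)$. This vertex equals $i$ or is treated later. So we end with an equation.

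An equation $u$ vanishes on $v_a$ for $a\notin A_P$ and on $w_k$ for $k\notin I_P$, and it is positive on the other generators of $\sigma_i$. This gives the second statement. □

Taking $P=Q$, we see that the $\sigma_i$ are strictly convex. Let $\Delta_{ij}$ consist of the faces of all $\sigma_P$ with $P$ strongly connected and $i,j\in I_P$. By Lemma 1.1, $\Delta_{ii}$ is the fan of faces of $\sigma_i$, and $\Delta_{ij}$ is a subfan of it.

If two strongly connected subquivers $P,P'$ share a vertex $j$, then $P\cup P'$ is strongly connected. Adding equations at $j$ shows $\sigma_P\cap\sigma_{P'}=\sigma_{P\cup P'}$. Hence $\Delta_{ij}\cap\Delta_{jk}\subset\Delta_{ik}$, and we obtain a toric prevariety $X(Q,c)$ with affine charts $X_i:=\operatorname{Spec}K[S_i]$.

Each strongly connected $P$ defines an affine open subset $X_P\subset X(Q,c)$, which lies in all $X_i$ with $i\in I_P$. The inclusions $S_i\subset\mathbb N^A$ give birational morphisms $\kappa_i\colon K^A\to X_i$, where $K^A$ denotes the affine space.

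Now suppose that $A$ is divided into *blocks*, such that the arrows of one block have the same source and the same target. This gives a decomposition $K^A=\bigoplus E$ with one summand for each block. Set $\Gamma:=\prod\operatorname{GL}(E)$.

**1.2 Proposition.** *The group $\Gamma$ acts on $X(Q,c)$ such that the $X_i$ are stable and the $\kappa_i$ are equivariant.*

**Proof.** Grade $K[\mathbb N^A]$ by the total degrees in the blocks. The numbers $\langle u,w_k\rangle$ depend only on the multidegree of $u$. So $K[S_i]$ is a sum of homogeneous components, and $\Gamma$ acts on $X_i$.

The set $X_i\cap X_j$ is the union of the sets $(X_i)_{\chi^u}$, where $u$ is an equation at $i$ of some strongly connected $P$ containing $i$ and $j$. If $u'\in\mathbb N^A$ has the same multidegree as $u$, then its support defines a strongly connected subquiver on $I_P$, and $u'$ is an equation of it. Thus these $\chi^u$ span a $\Gamma$-module, and $X_i\cap X_j$ is stable in $X_i$. The actions induced on it from $X_i$ and from $X_j$ agree generically, and hence everywhere. □

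## 2 Preparations on Group Actions

Let $G$ be any affine group scheme of finite type over $K$, and let $Y$ be a $G$-scheme. We use the following standard facts. A $G$-linearized quasicoherent sheaf is the union of its coherent $G$-subsheaves; apply [11], Proposition 15.4, to $[Y/G]$. Its space of global sections is a union of finite-dimensional $G$-modules. The complement $Z$ of a stable open subset is the zero set of a $G$-stable ideal sheaf, namely that of the schematic image of $G\times Z\to Y$.

Both $G$-divisoriality and $G$-quasiprojectivity pass to stable open subschemes and to stable closed subschemes. For trivial $G$ they are the usual notions of divisoriality and quasiprojectivity. A divisorial scheme $U$ is of affine intersection, since $U_f\cap U_{f'}$ is affine whenever $U_f$ is.

**2.1 Lemma.** *Given finitely many stable open subsets $Y_i\subset Y$, there is a morphism $\nu\colon Y'\to Y$ of $G$-schemes such that $\mathcal O_Y\to\nu_*\mathcal O_{Y'}$ is injective and every $\nu^{-1}(Y_i)$ is open and closed in $Y'$.*

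**Proof.** First consider a single stable open set $\jmath\colon U\to Y$. Let $\mathcal I$ be a stable ideal with zero set $Y\setminus U$. The kernel $\mathcal K$ of $\mathcal O_Y\to\jmath_*\mathcal O_U$ is annihilated by a power of $\mathcal I$. The Artin–Rees Lemma gives $\mathcal K\cap\mathcal I^n=0$ for large $n$. So $Y':=U\sqcup V(\mathcal I^n)$ has the required properties. For several open sets, repeat this with the successive preimages of the $Y_i$. □

A line bundle on an open subset need not extend to $Y$. However, the graded algebra formed by its powers does.

**2.2 Lemma.** *Let $L$ be a $G$-linearized line bundle on a stable open subset $U\subset Y$. There is a $G$-linearized $\mathbb Z$-graded quasicoherent $\mathcal O_Y$-algebra $\mathcal A$ of finite type with*
$$\mathcal A_0=\mathcal O_Y,\qquad\mathcal A|_U=\bigoplus_{n\in\mathbb Z}L^n.$$

**Proof.** Take $\mathcal I$ and $\nu\colon Y'\to Y$ for $U$ as in the preceding proof. Extend $L$ to a linearized bundle $L'$ on $Y'$ by the trivial bundle on $Y'\setminus U$. Set $\mathcal B:=\bigoplus_{n\in\mathbb Z}\nu_*(L'^{\,n})$. Then $\mathcal O_Y\subset\mathcal B_0$.

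Choose coherent $G$-subsheaves $\mathcal F_\pm\subset\mathcal B_{\pm1}$ restricting to $L^{\pm1}$ on $U$. The image of $\mathcal F_+\mathcal F_-$ in $\mathcal B_0/\mathcal O_Y$ is coherent and vanishes on $U$. After multiplying $\mathcal F_-$ by a power of $\mathcal I$, we therefore have $\mathcal F_+\mathcal F_-\subset\mathcal O_Y$. Take for $\mathcal A$ the $\mathcal O_Y$-subalgebra of $\mathcal B$ generated by $\mathcal F_+$ and $\mathcal F_-$. □

The next lemma allows us to handle non-reduced groups.

**2.3 Lemma.** *Let $f$ be a global section of a $G$-linearized line bundle. Let $n=1$ if $\operatorname{char}K=0$, and let $n$ be a sufficiently large power of $p$ if $\operatorname{char}K=p>0$. Then the $G$-module generated by $f^n$ is spanned over $\overline K$ by the translates $g\cdot f^n$, $g\in G(\overline K)$.*

**Proof.** We may assume $K=\overline K$. Write the coaction as $f\mapsto\sum\alpha_k\otimes f_k$, where $\alpha_1,\dots,\alpha_r\in\mathcal O(G)$ are linearly independent modulo nilpotents and the other $\alpha_k$ are nilpotent. The translates of $f$ span the same space as $f_1,\dots,f_r$. In characteristic zero, $G$ is reduced and we are done.

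In characteristic $p$, the coaction sends $f^n$ to $\sum_{k\le r}\alpha_k^n\otimes f_k^n$. Since taking $n$-th powers is additive, each of these $f_k^n$ is a linear combination of translates of $f^n$. □

## 3 The Morphism Arising from a Quiver of Functions

Let $Q$ be as in Section 1, and let $Y$ be a scheme with an open cover $(Y_i)_{i\in I}$. A *quiver of functions* is a family $f_a\in\mathcal O(Y_{s(a)})$, $a\in A$, such that
$$Y_i\cap Y_j=\bigcup_{a\colon i\to j}(Y_i)_{f_a}\qquad\text{for all }i\ne j.$$

Suppose in addition that $G$ acts on $Y$ leaving the $Y_i$ stable, that $A$ is divided into blocks, and that a homomorphism $G\to\Gamma$ is given. The functions of a block $E$ with source $i$ define a morphism $f_E\colon Y_i\to E$. We call the quiver of functions *equivariant* if all $f_E$ are equivariant.

**3.1 Proposition.** *Given an equivariant quiver of functions, for every sufficiently large $c$ there is a $G$-equivariant morphism $\varphi\colon Y\to X(Q,c)$ such that*

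i) *$\varphi^{-1}(X_i)=Y_i$ for all $i\in I$,*

ii) *$\varphi^*(\chi^{e_a})=f_a$ on $Y_{s(a)}$ for all $a\in A$.*

Take $\nu\colon Y'\to Y$ as in Lemma 2.1 and set $Y_i':=\nu^{-1}(Y_i)$. Let $f_a'\in\mathcal O(Y')$ be the extension of $\nu^*f_a$ by zero, and put $F(u):=\prod_a(f_a')^{u_a}$ for $u\in\mathbb N^A$. Viewing $\mathcal O(Y_i)$ as a subalgebra of $\mathcal O(Y_i')$, define
$$R_i:=\{h\in\mathcal O(Y');\ h|_{Y_i'}\in\mathcal O(Y_i)\}.$$
The main point of the proof is the following regularity statement.

**3.2 Lemma.** *If $c$ is sufficiently large, then $F(u)\in R_i$ for all $i\in I$ and all $u\in S_i$.*

**Proof.** We have $f_a'\in R_{s(a)}$, so we may assume $|I|\ge2$.

Let $a\colon i\to j$ be an arrow and $h\in R_j$. The section of the quasicoherent sheaf $\nu_*\mathcal O_{Y'}/\mathcal O_Y$ over $Y_i$ defined by $h$ vanishes on $(Y_i)_{f_a}\subset Y_j$. So it is annihilated by a power of $f_a$. In other words, $(f_a')^{r}h\in R_i$ for some $r\ge0$.

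Now consider an oriented path $a_1,\dots,a_l$ whose arrows have pairwise different sources. Applying this observation backwards along the path, we find a vector
$$m=n_1e_{a_1}+\dots+n_{l-1}e_{a_{l-1}}+e_{a_l}\in\mathbb N^A\quad\text{with}\quad F(m)\in R_{s(a_1)}.\tag{1}$$
There are finitely many such paths. Fix a vector (1) for each of them, and let $n\ge1$ bound all their coordinates. We show that every $c>n|I||A|$ has the required property.

Let $u\in S_i$. Set
$$d_k:=\sum_{s(a)=k}u_a,\qquad J:=\{i\}\cup\{k\in I;\ d_k>0\}.$$
For $k\in J\setminus\{i\}$ we have $\sum_{t(a)=k}u_a\ge cd_k$, and loops contribute at most $d_k$ to this sum. So there is an arrow $b_k$ with target $k$, not a loop, such that
$$u_{b_k}\ \ge\ \frac{c-1}{|A|}\,d_k\ \ge\ n|I|d_k.\tag{2}$$
In particular, $s(b_k)\in J$ and $d_{s(b_k)}>d_k$. Hence the $b_k$ form a tree on $J$ with root $i$, and the numbers $d_k$ decrease away from the root.

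For an arrow $a$ with $s(a)\in J$, take the path in this tree from $i$ to $s(a)$, followed by $a$. Let $m_a$ be the associated vector (1). The difference $m_a-e_a$ involves only tree arrows whose source is closer to the root than $s(a)$. So the $m_a$ form a basis of the lattice spanned by the $e_a$ with $s(a)\in J$, and we can write
$$u=\sum_{s(a)\in J}\gamma_am_a,\qquad\gamma_a\in\mathbb Z.$$

We show $0\le\gamma_a\le u_a$ by descending induction on the distance of $s(a)$ from the root. If $a$ is not a tree arrow, then $\gamma_a=u_a$. Let $a=b_k$, and let $J_k$ consist of $k$ and its descendants. Then
$$u_a-\gamma_a=\sum_{s(b)\in J_k}\gamma_b\,(m_b)_a.$$
By induction, the right hand side is non-negative and at most $n\sum_{l\in J_k}d_l\le n|I|d_k$. By (2), it is at most $u_a$. This completes the induction.

Consequently $F(u)=\prod F(m_a)^{\gamma_a}$ lies in $R_i$. □

**Proof of Proposition 3.1.** By Lemma 3.2, the assignment $\chi^u\mapsto F(u)|_{Y_i'}$ defines a morphism $\varphi_i\colon Y_i\to X_i$.

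We check that $\varphi_i$ and $\varphi_j$ agree near a given point $y\in Y_i\cap Y_j$, where $i\ne j$. Choose $a\colon i\to j$ and $b\colon j\to i$ such that $y$ lies in $V:=(Y_i)_{f_a}\cap(Y_j)_{f_b}$. Let $P$ be the subquiver formed by $a$ and $b$. For an equation $u$ of $P$ at $i$, the function $\varphi_i^*\chi^u=f_a^{u_a}f_b^{u_b}$ is a unit on $V$. So $\varphi_i(V)\subset X_P$, and likewise $\varphi_j(V)\subset X_P$.

A vector $u\in\sigma_P^\vee\cap M$ can have negative coordinates only at $a$ and $b$. Hence $F(u)$ makes sense on $\nu^{-1}(V)$, and both $\varphi_i^*\chi^u$ and $\varphi_j^*\chi^u$ pull back to it. As $\nu^*$ is injective, $\varphi_i=\varphi_j$ on $V$. So the $\varphi_i$ glue to a morphism $\varphi$, and ii) holds.

For i), let $y\in Y_i$ with $\varphi(y)\in X_j$. Then $\varphi(y)\in X_P$ for some strongly connected $P$ containing $i$ and $j$. For $a\in A_P$, the character $\chi^{e_a}$ is a unit on $X_P$. Thus $y\in Y_{s(a)}$ implies $f_a(y)\neq0$, and hence $y\in Y_{t(a)}$. Following a path in $P$ from $i$ to $j$, we obtain $y\in Y_j$.

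Finally, the morphism $f':=(f_a')\colon Y'\to K^A$ is equivariant. Hence so is $\varphi_i\circ\nu=\kappa_i\circ f'$ on $Y_i'$. Since $X_i$ is affine and $\mathcal O(G)\otimes\mathcal O(Y_i)\to\mathcal O(G)\otimes\mathcal O(Y_i')$ is injective, $\varphi_i$ is equivariant. □

## 4 Glueing Good Quotients

Let $H$ be a split torus. A *good quotient* of an $H$-scheme $U$ is an affine invariant morphism $\pi\colon U\to U/\!/H$ with $\mathcal O_{U/\!/H}=(\pi_*\mathcal O_U)^H$. The quotient space may be non-separated.

We recall the basic properties, see e.g. [2], Section 4. A good quotient is surjective, universal for invariant morphisms to schemes, and compatible with base change. It maps stable closed sets to closed sets, and disjoint ones to disjoint ones. A stable closed subscheme of $U$ has a good quotient, which is a closed subscheme of $U/\!/H$.

An open subset of $U$ is *$\pi$-saturated* if it is the preimage of an open subset of $U/\!/H$. The largest $\pi$-saturated open subset of a stable open set $O$ is
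$$U\setminus\pi^{-1}(\pi(U\setminus O)).\tag{3}$$
It contains every stable closed subset of $U$ that lies in $O$.

Let $\widehat X$ be a scheme with commuting actions of $H$ and of a product $\Gamma$ of general linear groups. Let $U_i\subset\widehat X$ be finitely many $\Gamma\times H$-stable open subsets with good quotients $\pi_i\colon U_i\to X_i$. We do not assume that $U_i\cap U_j$ is saturated.

**4.1 Lemma.** *There is a largest open set $U_{ij}\subset U_i\cap U_j$ that is saturated for both $\pi_i$ and $\pi_j$. The $X_i$ glue along the sets $U_{ij}/\!/H$ to a $\Gamma$-scheme $X$.*

**Proof.** We start with an observation. Let $O\subset U_i\cap U_j$ be $\pi_i$-saturated, and let $O'\subset O$ be $\pi_j$-saturated. Then $O'$ is also $\pi_i$-saturated, because $\pi_j|_O$ factors through $\pi_i|_O$.

Let $O$ be the largest $\pi_i$-saturated open subset of $U_i\cap U_j$, and let $U_{ij}$ be the largest $\pi_j$-saturated open subset of $O$. By the observation, $U_{ij}$ is saturated for both maps. It clearly contains every other such set. In particular, $U_{ij}=U_{ji}$. Both $\pi_i(U_{ij})$ and $\pi_j(U_{ij})$ are good quotients of $U_{ij}$, so they are canonically isomorphic.

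The set $U_{ij}\cap U_{ik}$ is $\pi_i$-saturated. By the observation, it is also saturated for $\pi_j$ and for $\pi_k$. Hence it lies in $U_{jk}$. This gives the cocycle condition.

The action of $\Gamma$ descends to each $X_i$. The operation (3) commutes with field extension and with the elements of $\Gamma(\overline K)$. So the $U_{ij}$ are $\Gamma$-stable, and the glueing is equivariant. □

**4.2 Lemma.** *Let $q\colon\widehat Y\to Y$ be a good quotient by $H$, let $(Y_i)$ be an open cover of $Y$, and put $\widehat Y_i:=q^{-1}(Y_i)$. Let $\widehat\varphi\colon\widehat Y\to\widehat X$ be $H$-equivariant. Suppose that $\widehat\varphi^{-1}(U_i)=\widehat Y_i$ and that $\widehat Y_i\to U_i$ is a closed embedding, for all $i$. Then $\widehat\varphi$ induces a closed embedding $\varphi\colon Y\to X$ with $\varphi^{-1}(X_i)=Y_i$.*

**Proof.** Passing to quotients gives closed embeddings $\varphi_i\colon Y_i\to X_i$. For a point $y\in Y_i\cap Y_j$, the stable set $\widehat\varphi(q^{-1}(y))$ is closed in both $U_i$ and $U_j$. So it survives both steps of the construction of $U_{ij}$. It follows that
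$$\widehat\varphi^{-1}(U_{ij})=\widehat Y_i\cap\widehat Y_j.$$
Hence $\varphi_i^{-1}(X_i\cap X_j)=Y_i\cap Y_j$. On this set $\varphi_i$ and $\varphi_j$ agree, by the universal property of $q$. The assertion follows. □

## 5 Construction of an Embedding Adapted to a Cover

We say that a $G$-action on a toric prevariety $X$ is of *linear type* if it comes from a homomorphism $G\to\Gamma$, where $\Gamma$ is a product of general linear groups acting on $X$, and the diagonal torus of $\Gamma$ acts through an epimorphism onto the big torus.

Let $G$ be any affine group scheme of finite type and $Y$ a $G$-scheme. Fix the following data:

- a finite cover of $Y$ by non-empty stable open sets $Y_i$, $i\in I$;
- for each $i$, linearized line bundles $L_{i1},\dots,L_{ir_i}$ on $Y_i$;
- for each $i$, a finite set $\Phi_i$ of global sections of these bundles, such that the sets $(Y_i)_f$, $f\in\Phi_i$, form an affine cover of $Y_i$.

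**5.1 Theorem.** *There are a toric prevariety $X$ with a $G$-action of linear type, an equivariant closed embedding $\varphi\colon Y\to X$, and a cover of $X$ by $\Gamma$-stable open sets $X_i$, with the following properties:*

i) *$\varphi^{-1}(X_i)=Y_i$. Moreover, each set $G\cdot(Y_i)_f$, $f\in\Phi_i$, is the preimage of a $\Gamma$-stable open subset of $X$.*

ii) *Each $X_i$ is divisorial. It is quasiprojective if $r_i=1$.*

iii) *If the cartesian powers $Y_i^m$ cover $Y^m$, then the $X_i^m$ cover $X^m$.*

iv) *If $|I|=1$, then $X$ is smooth.*

*If $G$ is a split torus, then one can achieve that it acts through the big torus of $X$.*

**Proof.** Replacing the bundles and sections by powers as in Lemma 2.3, we may assume that the $G$-module generated by each $f\in\Phi_i$ is spanned over $\overline K$ by the translates of $f$. We proceed in five steps.

*Step 1: A torus quotient presentation of $Y$.* Apply Lemma 2.2 to each $L_{i\varrho}$, and let $\mathcal A$ be the tensor product over $\mathcal O_Y$ of all the resulting algebras. It is graded by
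$$\Lambda:=\bigoplus_{i\in I}\Lambda_i,\qquad\Lambda_i:=\mathbb Z^{r_i},$$
and $\mathcal A_0=\mathcal O_Y$. Put $H:=\operatorname{Spec}K[\Lambda]$ and $\widehat Y:=\operatorname{Spec}_Y\mathcal A$. Then $G\times H$ acts on $\widehat Y$, and $q\colon\widehat Y\to Y$ is a $G$-equivariant good quotient by $H$. Let $\widehat Y_i:=q^{-1}(Y_i)$.

For $\lambda\in\Lambda_i$, the restriction of $\mathcal A_\lambda$ to $Y_i$ is the line bundle $\bigotimes_\varrho L_{i\varrho}^{\lambda_\varrho}$, and its local generators are units of $\mathcal A$. Hence every section $f$ of it satisfies
$$(\widehat Y_i)_f=q^{-1}((Y_i)_f).$$
In particular, the sets $(\widehat Y_i)_f$ with $f\in\Phi_i$ form an affine cover of $\widehat Y_i$. So $\widehat Y_i$ is quasiaffine, and these sets have coordinate rings $\mathcal O(\widehat Y_i)_f$.

*Step 2: A quiver of functions on $\widehat Y$.* We specify a block with source $i$ by a finite-dimensional $G$-module $E$, a weight in $\Lambda$ by which $H$ acts on $E$, and a $G\times H$-equivariant morphism $f_E\colon\widehat Y_i\to E$. Its arrows correspond to the coordinates with respect to a basis of $E$. If $G$ is a split torus, we take a basis of weight vectors.

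Every finite-dimensional $G$-submodule of $\mathcal A_\lambda(Y_i)$ defines a block of weight $\lambda$, with $E$ the dual module. For every $i$ we choose finitely many blocks of the following kinds.

a) For each $f\in\Phi_i$, the block of loops at $i$ given by the $G$-module generated by $f$.

b) Blocks of loops at $i$ with weights in $\Lambda_i$, such that the following holds at every $y\in Y_i$: the weights of those blocks from a) and b) that do not vanish at $y$ generate the group $\Lambda_i$. If $r_i=1$, we take no such blocks.

c) Blocks of loops at $i$ whose functions, together with $1/f$, generate $\mathcal O(\widehat Y_i)_f$, for each $f\in\Phi_i$.

d) For each $j\ne i$, blocks from $i$ to $j$ whose functions have common zero set $\widehat Y_i\setminus\widehat Y_j$.

e) One-dimensional blocks with trivial $G$-action and $f_E=0$. We take two loops at $i$, of weights $\varepsilon$ and $-\varepsilon$, for each element $\varepsilon$ of a basis of $\Lambda$. We also take an arrow $i\to j$ of weight zero for each $j\ne i$.

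To see that b) is possible, let $y\in(Y_i)_f$ with $f\in\Phi_i$. Each $L_{i\varrho}$ has a section over the affine set $(Y_i)_f$ that does not vanish at $y$. After multiplication by a power of $f$, it extends to $Y_i$. These extensions and $f$ give the required weights near $y$, and finitely many such neighbourhoods cover $Y_i$. For d), take a $G\times H$-stable ideal sheaf with the given zero set. It is globally generated, since $\widehat Y_i$ is quasiaffine.

We obtain a $G\times H$-equivariant quiver of functions on $\widehat Y$. The image of $H$ in $\Gamma=\prod\operatorname{GL}(E)$ is central. Write $\widehat X:=X(Q,c)$ with $c$ large, and denote its charts by $\widehat X_i$. Proposition 3.1 provides a $G\times H$-equivariant morphism
$$\widehat\varphi\colon\widehat Y\to\widehat X,\qquad\widehat\varphi^{-1}(\widehat X_i)=\widehat Y_i.$$

*Step 3: Local quotients.* Let $V_i$ be the direct sum of the blocks of types a) and b) at $i$. Their coordinates are regular on $\widehat X_i$ and define a $\Gamma$-equivariant morphism $p_i\colon\widehat X_i\to V_i$. Let $W_i\subset V_i$ be the $\Gamma$-stable open set defined by two conditions: some component of type a) is non-zero, and the weights of the non-zero components generate $\Lambda_i$. Put $U_i:=p_i^{-1}(W_i)$. By a) and b), we have $\widehat\varphi^{-1}(U_i)=\widehat Y_i$.

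We claim that $\widehat Y_i\to U_i$ is a closed embedding. Each $f\in\Phi_i$ is the pullback of a linear form $\ell$ on its block $E$. By c), the morphism $\widehat\varphi$ is a closed embedding over $(\widehat X_i)_\ell$. After extending the field to $\overline K$, the same holds over all translates $(\widehat X_i)_{g\cdot\ell}$, $g\in G(\overline K)$. The forms $g\cdot\ell$ span the dual of $E$. So, as $f$ varies, these sets cover $U_i$. This proves the claim.

Next we form the quotient of $W_i$, as in [8], Section 1. The torus $H$ acts on $V_i$ through $H_i:=\operatorname{Spec}K[\Lambda_i]$. The set $W_i$ is the union of the sets $(V_i)_\mu$, where $\mu$ is a monomial that involves a variable of type a) and whose variables have weights generating $\Lambda_i$. On $(V_i)_\mu$ there are invertible monomials of every weight in $\Lambda_i$. So $(V_i)_\mu$ is a trivial $H_i$-torsor over a smooth affine scheme $Z_\mu$.

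These torsors glue to an $H_i$-torsor $W_i\to Z_i$. The scheme $Z_i$ is smooth. It is also divisorial, since $\mu$ is a section of an associated line bundle with non-vanishing locus $Z_\mu$. If $r_i=1$, then $W_i=V_i\setminus\{0\}$ and $Z_i$ is a projective space.

The composition $U_i\to W_i\to Z_i$ is affine and $H$-invariant. Hence there is a good quotient $\pi_i\colon U_i\to X_i$, and $X_i$ is affine and of finite type over $Z_i$. This gives ii). If $|I|=1$, then $\widehat X=K^A$ and $X_i$ is a vector bundle over $Z_i$. This gives iv).

*Step 4: Glueing.* By Lemmas 4.1 and 4.2, the $X_i$ glue to a $\Gamma$-scheme $X$, and we obtain a closed embedding $\varphi\colon Y\to X$ with $\varphi^{-1}(X_i)=Y_i$. It is $G$-equivariant, since $q$ and $\widehat\varphi$ are.

For $f\in\Phi_i$, the non-vanishing of the block of $f$ defines a $\Gamma$-stable open subset of $Z_i$, and hence one of $X_i$. Its preimage in $Y$ is $G\cdot(Y_i)_f$. So i) holds.

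We check that $X$ is a toric prevariety. Let $\widehat T$ be the big torus of $\widehat X$; it lies in every $U_i$. Let $M_0\subset M$ be the lattice of its $H$-invariant characters. Take an equation $u$ of the whole quiver $Q$ at $i$. Adding vectors $e_a$ for loops $a$ of type e) at $i$, we achieve $u\in M_0$. Since $\widehat T=(\widehat X_i)_{\chi^u}$, the torus $\widehat T$ is $\pi_i$-saturated for every $i$.

Thus $T:=\widehat T/\!/H=\operatorname{Spec}K[M_0]$ is a common open subset of all $X_i\subset X$. Each $X_i$ is covered by the quotients of the sets $(\widehat X_i)_\mu$. These have the form $\operatorname{Spec}K[\tau^\vee\cap M_0]$ with $\tau$ a face of $\sigma_i$, and they contain $T$ as an open subset. So $X$ is a toric prevariety with big torus $T$, and the action of $G$ is of linear type. If $G$ is a split torus, then it acts through $\widehat T\to T$, by our choice of bases.

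*Step 5: Shrinking.* As in [13], we keep only the part of the ambient space that is needed for $Y$. For $y\in Y$, let $X(y)$ be the intersection of all $X_i$ with $y\in Y_i$. Replace $X$ by the union of the $X(y)$, and each $X_i$ by its intersection with this union. The new $X$ is a $\Gamma$-stable open neighbourhood of $\varphi(Y)$, so everything proved above remains valid.

If $y_1,\dots,y_m$ lie in a common $Y_i$, then $X(y_1)\times\dots\times X(y_m)\subset X_i^m$. This gives iii). □

## 6 Invariant Neighbourhoods in Normal Prevarieties

In this section $G$ is connected, and $X$ is a $G$-scheme such that $X_{\overline K}$ is normal and integral. The arguments go back to Sumihiro [12]; see also [10] and, for group schemes, [4]. We give proofs, because $X$ may be non-separated and we need a version for divisorial open sets.

We use three classical facts over an algebraically closed field, see [10]. A connected linear algebraic group is a rational variety. Its Picard group is finite. Finally, by Rosenlicht's theorem, a unit on a product of irreducible varieties is a product of units on the factors.

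**6.1 Lemma.** i) *Every Weil divisor $D$ on $X_{\overline K}$ is linearly equivalent to all its translates $g\cdot D$, $g\in G(\overline K)$.*

ii) *Every line bundle $L$ on $X$ has a $G$-linearizable positive power.*

**Proof.** First let $K=\overline K$ and let $G$ be reduced. Denote the action by $\alpha\colon G\times X\to X$. Choose a non-empty open $\Omega\subset G$ that is isomorphic to an open subset of an affine space. Every divisor class on $\Omega\times X$ comes from $X$. Hence
$$\alpha^*D\sim\operatorname{pr}_G^*D'+\operatorname{pr}_X^*D''$$
for suitable divisors $D'$ and $D''$. Restricting to $\{g\}\times X_{\rm reg}$ gives $g^{-1}\cdot D\sim D''$ for all $g$. This proves i), which concerns only the reduced group over $\overline K$.

Now let $L=\mathcal O(D)$. Since $\operatorname{Pic}(G)$ is finite, there is an isomorphism $\theta\colon\alpha^*L^n\to\operatorname{pr}_X^*L^n$ for some $n>0$. We normalize it to be the identity over $\{1\}\times X$. The failure of the cocycle condition for $\theta$ is a unit on $G\times G\times X$ that equals $1$ on $\{1\}\times G\times X$ and on $G\times\{1\}\times X$. By Rosenlicht's theorem, applied over a dense affine open subset of $X$, this unit equals $1$. So $\theta$ is a linearization.

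Next let $K=\overline K$ have characteristic $p$, and let $G$ be arbitrary. Take $\theta$ for $G_{\rm red}$. For large $e$, the $p^e$-th powers of local lifts of $\theta$ to $G\times X$ agree on overlaps. For the resulting isomorphism, the failure of the cocycle condition is a unit congruent to $1$ modulo nilpotents. So it disappears after taking a further power of $p$.

For arbitrary $K$, we thus obtain a linearization of some $L^n$ over a finite extension $K'$ of $K$. The norm from $K'$ to $K$ is multiplicative and commutes with pullback. Hence the norm of this linearization is a linearization of $L^{n[K':K]}$ over $K$. □

For an open subset $U$ of any $G$-scheme, the image $G\cdot U$ of $G\times U$ is open and stable. Since $G_{\overline K}$ is irreducible, we have:

**6.2 Remark.** *Any finitely many $\overline K$-points of $G\cdot U$ lie in a common translate $g\cdot U_{\overline K}$. In particular, $G\cdot U$ is separated if $U$ is, and of affine intersection if $U$ is.* □

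**6.3 Proposition.** *Let $W\subset X$ be open. If $W$ is divisorial, then $G\cdot W$ is $G$-divisorial. If $W$ is affine, then $G\cdot W$ is $G$-quasiprojective.*

**Proof.** We may assume $X=G\cdot W$. Then $X$ is of affine intersection, by Remark 6.2. Let $U=W_f$ be non-empty and affine, where $f$ is a section of a line bundle on $W$. The inclusion $U\to X$ is affine, so $X\setminus U$ is empty or of pure codimension one. Choose an effective Weil divisor $D$ with support $X\setminus U$ and $D|_W=\operatorname{div}(f)$.

Over $\overline K$, Lemma 6.1 i) shows that $D$ is Cartier on every translate of $W$. So $D$ is Cartier on $X$. The same lemma provides, for each $g\in G(\overline K)$, a section $f_g$ of $\mathcal O(D)_{\overline K}$ with non-vanishing locus $g\cdot U_{\overline K}$.

Given a point $x\in G\cdot U$, choose $g$ such that this translate contains all $\overline K$-points over $x$. The section $f_g$ is defined over a finite extension of $K$, and its norm is a section of a power of $\mathcal O(D)$. Over $\overline K$, the non-vanishing locus of the norm is the intersection of the conjugates of $g\cdot U_{\overline K}$. So this locus is an affine neighbourhood of $x$ inside $G\cdot U$.

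The sets $G\cdot U$ cover $X$. If $W$ is affine, then the single set $U=W$ suffices. Passing to powers according to Lemma 6.1 ii) gives both assertions. □

## 7 The Main Result

We now assume that every connected component of $G$ has a $K$-rational point. This is automatic if $G$ is connected or $K$ is algebraically closed. An equivariant embedding into a toric prevariety refers to an arbitrary $G$-action on the latter.

**7.1 Theorem.** *A $G$-scheme $Y$ admits an equivariant closed embedding into*

i) *a toric prevariety if and only if every point has a $G^0$-quasiprojective open neighbourhood,*

ii) *a toric prevariety of affine intersection if and only if any two points have a common $G^0$-divisorial open neighbourhood,*

iii) *a simplicial toric prevariety of affine intersection if and only if $Y$ is $G^0$-divisorial; in this case the ambient space can be chosen smooth,*

iv) *a toric variety with the $A_m$-property, where $m\ge2$, if and only if any $m$ points have a common $G^0$-quasiprojective open neighbourhood.*

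*For $m=2$, every toric variety is allowed in iv). In all cases the action of $G^0$ on the ambient space can be chosen of linear type, and through the big torus if $G^0$ is a split torus.*

**Proof.** *The conditions are necessary.* They pass to stable closed subschemes, so we verify them for the ambient space $X$. For i) and iv), this is Proposition 6.3 applied to $G^0$ and affine open sets.

We recall why a toric variety has the $A_2$-property. For two cones $\sigma,\sigma'$ of its fan, choose $u\in\sigma^\vee\cap(-\sigma')^\vee$ that cuts out $\sigma\cap\sigma'$ on both. Then $\chi^u$ defines an affine morphism $X_\sigma\cup X_{\sigma'}\to\mathbb P^1$. So this union is quasiprojective.

For ii), take invariant affine charts $U,U'$ containing the two given points. The set $U\cap U'$ is affine and invariant, hence equal to $U_{\chi^u}$ for a character $\chi^u$ regular on $U$; this observation is also the starting point in [9]. The local equations $\chi^u$ on $U$ and $1$ on $U'$ define an effective Cartier divisor on $U\cup U'$ with complement $U'$. By symmetry, $U\cup U'$ is divisorial. Now apply Proposition 6.3.

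For iii), the complement of an invariant affine chart is a union of invariant prime divisors, because $X$ is of affine intersection. These are $\mathbb Q$-Cartier, because $X$ is simplicial. So $X$ is divisorial, and Proposition 6.3 applies again.

*The conditions are sufficient for connected $G$.* Put $m:=1$ in case i) and $m:=2$ in case ii). In the cases i), ii) and iv), the sets $U^m$ cover $Y^m$ as $U$ runs through the open sets of the kind in question. Choose finitely many $Y_i$ among these $U$ such that the $Y_i^m$ cover $Y^m$. Apply Theorem 5.1, with all $r_i=1$ in the cases i) and iv). This proves i).

In case ii), the sets $X_i\times X_i$ cover $X\times X$, and each $X_i$ is of affine intersection. So the diagonal of $X$ is affine. In case iv), any $m$ points of $X$ lie in a quasiprojective $X_i$. So $X$ has the $A_m$-property, and in particular it is separated. For iii), apply Theorem 5.1 to the cover consisting of $Y$ alone.

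*The conditions are sufficient in general.* Let $g_1,\dots,g_n\in G(K)$ represent the components of $G$. Choose data for $G^0$ as above, and add their translates by the $g_k$. In case iii), we keep $|I|=1$ and add only the translated bundles and sections. Let $\varphi\colon Y\to X$ be the resulting $G^0$-equivariant embedding.

The sets $G^0\cdot(Y_i)_f$ form a finite open cover $\mathfrak V$ of $Y$, which is permuted by $G$. Each $V\in\mathfrak V$ is separated, by Remark 6.2. By Theorem 5.1 i), we can fix a $\Gamma$-stable open set $X_V\subset X$ with preimage $V$.

Let $G$ act on $X^n$ by coinduction. That is, we write $g_kg=h_kg_{k'}$ with $h_k\in G^0$, and set $(g\cdot x)_k:=h_k\cdot x_{k'}$. The morphism
$$\psi\colon Y\to X^n,\qquad y\mapsto\bigl(\varphi(g_1\cdot y),\dots,\varphi(g_n\cdot y)\bigr)$$
is $G$-equivariant. The open sets $O_V:=\prod_kX_{g_kV}$ are $\Gamma^n$-stable and are permuted by $G$. We have $\psi^{-1}(O_V)=V$, and the restriction of $\psi$ factors as
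$$V\ \to\ \prod_kg_kV\ \to\ O_V.$$
Both maps are closed embeddings, the first one because $V$ is separated. So $\psi$ is a closed embedding into the toric prevariety $\bigcup O_V$, on which $G^0$ acts through $\Gamma^n$. Affine intersection, smoothness and the $A_m$-property pass to products and to open subsets. This completes the proof. □

**7.2 Corollary.** *Let $Y$ be a $G$-scheme such that $Y_{\overline K}$ is normal and integral. Then $Y$ embeds equivariantly into a toric prevariety. For each of the classes of ambient spaces in 7.1 ii)–iv), an equivariant closed embedding exists as soon as a non-equivariant one exists. In particular, an ambient space of affine intersection exists if and only if any two points of $Y$ have a common divisorial open neighbourhood.*

**Proof.** By Proposition 6.3, each condition of Theorem 7.1 for $G$ is equivalent to the same condition for the trivial group. □

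A $\mathbb Q$-factorial variety is divisorial. So for $G=\mathbb C^*$ we recover Theorem 9.1 of [7].

## 8 Examples

We work over $\mathbb C$. The first example shows that the class in 7.1 ii) is larger than the union of the classes in iii) and iv).

**8.1 Example.** Let $Y_1$ be Hironaka's smooth complete threefold without the $A_2$-property. Let $Y_2$ be a complete toric threefold with trivial Picard group, see [6], pp. 25–26 and 72. Then $Y:=Y_1\times Y_2$ is not divisorial and does not have the $A_2$-property, since both properties pass to closed subvarieties.

However, $Y_1$ is divisorial and $Y_2$ has the $A_2$-property. So any two points of $Y$ have a common divisorial neighbourhood. Thus, for any action of an affine algebraic group, $Y$ embeds equivariantly into a toric prevariety of affine intersection. ◇

Next, $\mathbb Q$-factoriality in the theorem of [7] cannot be relaxed so as to allow arbitrary threefolds with ordinary double points.

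**8.2 Example.** Let $\widetilde Y\subset\mathbb P^4\times\mathbb P^4$ be defined by five general bilinear forms. It is a smooth threefold. By the Lefschetz theorem, its Picard group is freely generated by the two hyperplane classes. The two projections are the classical small resolutions $\widetilde Y\to Y_k$, $k=1,2$, of determinantal quintics. Each contracts a non-empty finite union $E_k$ of lines to ordinary double points.

The sets $E_1$ and $E_2$ are disjoint. Indeed, a common point $(x,y)$ gives lines $\ell\ni x$ and $\ell'\ni y$ such that the five forms vanish on $(\{x\}\times\ell')\cup(\ell\times\{y\})$. This imposes $15$ independent linear conditions on the forms, whereas the two flags depend on only $14$ parameters.

Remove the image of $E_2$ from $Y_1$ and that of $E_1$ from $Y_2$, and glue the results along $\widetilde Y\setminus(E_1\cup E_2)$. We obtain a normal scheme $Y$ with a proper surjection $\widetilde Y\to Y$. So $Y$ is a complete variety, and its only singularities are ordinary double points.

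Let $y_k\in Y$ be the image of a line in $E_k$. If a Weil divisor on $Y$ is Cartier at $y_1$ and $y_2$, then its strict transform has degree zero on both lines. Hence the divisor is principal. In particular, every prime divisor contains $y_1$ or $y_2$.

Consequently, every open set $W$ containing $y_1$ and $y_2$ satisfies $\mathcal O(W)=\mathbb C$ and $\operatorname{Pic}(W)=0$, and so it is not divisorial. By Theorem 7.1 ii), $Y$ does not embed into a toric prevariety of affine intersection. ◇

Finally, without normality the conditions of Theorem 7.1 depend on the action, even for projective curves.

**8.3 Example.** Let $C_n$ be a cycle of $n$ projective lines, where the point $\infty$ of each line is identified with the point $0$ of the next. Let $G=\mathbb C^*$ act in the standard way on each line. The case $n=1$ is the well-known nodal cubic.

The only stable open set containing all nodes is $C_n$. The degree of a linearized line bundle on one of the lines is the difference of its weights at the two ends. So the degrees add up to zero, and $C_n$ is not $G$-quasiprojective. On the other hand, the complement of a node is open in a chain of projective lines. It is $G$-quasiprojective, since the linearizations along a chain can be adjusted successively by characters.

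On $C_2$, a linearized bundle with a section not vanishing at some node has non-negative degree on both lines. So both degrees are zero, and the section vanishes nowhere. Thus $C_2$ is not $G$-divisorial.

By Theorem 7.1, the curve $C_1$ has no equivariant embedding into a toric prevariety. The curve $C_2$ has one, but none with an ambient space of affine intersection. For $m\ge2$, the curve $C_n$ embeds equivariantly into a toric variety with the $A_m$-property if and only if $m<n$. ◇
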